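\documentclass[twoside,a4paper,11pt]{amsart}

\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,mathtools}
\usepackage{enumitem}
\usepackage{hyperref}

\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Z}{\mathbb{Z}}
\renewcommand{\S}{\mathbb{S}}
\newcommand{\sE}{\mathscr{E}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\pa}{\partial}
\newcommand{\na}{\nabla}
\newcommand{\ep}{\varepsilon}
\newcommand{\ga}{\gamma}
\newcommand{\Ga}{\Gamma}
\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\de}{\delta}
\newcommand{\te}{\theta}
\newcommand{\vp}{\varphi}
\newcommand{\Id}{\mathrm{Id}}
\DeclareMathOperator{\grad}{grad}
\DeclarePairedDelimiter\scal{\langle}{\rangle}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}
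\numberwithin{equation}{section}

\title[A short proof of the convergence of elastic flows]{A short proof of the convergence of elastic flows of curves into manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For $p\in[2,+\infty)$ we consider the gradient flow of the $p$-elastic energy of closed curves in an analytic Riemannian manifold. Pozzetta proved that if the flow sub-converges, up to isometries, to a critical point (with nowhere vanishing curvature when $p>2$), then it converges smoothly. We give a short, self-contained proof of this theorem.

The \L ojasiewicz--Simon inequality is obtained by shooting: a curve is compared, through Gronwall's lemma, with the solution of the Euler--Lagrange equation that has the same initial data. We use no second variation, no Fredholm theory and no analytic maps between Banach spaces. The higher order estimates reduce to one energy inequality.
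\end{abstract}

\maketitle

\noindent{\small\textbf{MSC Codes (2020):} 53E40, 35B40, 26D10.}

\section{Introduction}

Let $(M,g)$ be a Riemannian manifold of dimension $d+1\ge2$, with Levi-Civita connection $D$, and let $p\ge2$. For an immersed curve $\ga:\S^1\to M$ we write $ds$ for the length measure, $\tau$ for the unit tangent and $k=D_s\tau$ for the curvature vector. The $p$-elastic energy of $\ga$ is
\[
\sE(\ga)=\int_{\S^1}\Big(1+\frac1p|k|^p\Big)\,ds .
\]
We are concerned with the long time behavior of its gradient flow.

For $p=2$ the flow exists for all times and \emph{sub-converges} in Euclidean space \cite{DKS02}, in the hyperbolic plane \cite{DS17} and in the $2$-sphere \cite{DLLPS18}. This means that along some sequence of times, after reparametrizations and isometries of the ambient, the curves converge to a critical point. By itself this does not exclude that the flow oscillates between several critical points, or drifts to infinity. Pozzetta \cite{Po22} showed that, if $(M,g)$ is analytic, neither can happen.

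His proof follows the method of Simon \cite{Si83}, as adapted to the Willmore flow in \cite{CFS09} and to clamped elastic curves in \cite{DPS16}. It rests on a \L ojasiewicz--Simon gradient inequality. To get it, one computes the second variation, proves that it is a Fredholm operator of index zero, checks that the energy and its gradient are analytic maps between Banach spaces, and applies a theorem of Chill \cite{Ch03}. That theorem reduces the problem to the finite dimensional inequality of \L ojasiewicz by the Lyapunov--Schmidt method. The most concise account we know is that of Mantegazza and Pozzetta \cite{MP21}, which treats $p=2$ in Euclidean space and goes through the same steps. Recent convergence theorems for other flows of curves \cite{HSW26,HSS26} also rely on abstract inequalities in Banach spaces, such as those of \cite{Ru20,FM20}.

We show here that for curves none of this theory is needed. Critical points solve an ordinary differential equation, and the initial data of this equation already provide a finite dimensional reduction.

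\medskip
\subsection*{Main results and comments}

Let $\perp$ denote the projection onto the normal space of a curve, let $\na\phi=(D_s\phi)^\perp$, and let $R(X,Y)=D_XD_Y-D_YD_X-D_{[X,Y]}$. Set $p'=p/(p-1)$ and $W=|k|^{p-2}k$, so that $W=k$ if $p=2$. The flow is
\begin{equation}\label{eq:Flow}
\pa_t\ga=-V(\ga),\qquad V(\ga)\coloneqq\na^2W+\frac1{p'}|k|^pk-k+R(W,\tau)\tau .
\end{equation}
A \emph{smooth solution} is a smooth family of immersions that satisfies \eqref{eq:Flow} in the classical sense; in particular $W(t,\cdot)$ is of class $C^2$. Convergence of curves in $C^m$ is meant in local charts or, equivalently, through an embedding of $M$ in a Euclidean space.

\begin{thm}\label{thm:Main}
Let $M$ be an analytic manifold with a complete analytic metric $g$, let $p\ge2$, and let $\ga:[0,+\infty)\times\S^1\to M$ be a smooth solution of \eqref{eq:Flow}. Assume that there are isometries $I_n$ of $M$, times $t_n\nearrow+\infty$, diffeomorphisms $\phi_n$ of $\S^1$ and a smooth critical point $\ga_\infty$ of $\sE$ such that
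\[
I_n\circ\ga(t_n,\phi_n(\cdot))\longrightarrow\ga_\infty\qquad\text{in }C^9(\S^1).
\]
If $p>2$, assume also that the curvature of $\ga_\infty$ vanishes nowhere.

Then, as $t\to+\infty$, suitable constant speed reparametrizations of $\ga(t,\cdot)$ converge in $C^m(\S^1)$, for every $m\in\N$, to a smooth critical point of $\sE$.
\end{thm}

This is the main theorem of \cite{Po22}, except that there the sub-convergence is assumed in $C^m$ for every $m$.

The proof is as follows. Curves near $\ga_\infty$ are graphs of functions $u$ with values in $\R^d$. The energy becomes an integral $E(u)$ with an analytic integrand, and its Euler--Lagrange operator $\cM$ has order four. Solve $\cM(w)=0$ over one period with initial data $\xi\in\R^{4d}$, and close up the solution by subtracting a polynomial. This gives a family $v_\xi$ that is analytic in $\xi$. By Gronwall's lemma, every small $u$ lies within distance $C\|\cM(u)\|_{L^1}$ of some $v_\xi$. Hence the classical \L ojasiewicz inequality for $\xi\mapsto E(v_\xi)$ passes to $E$. This bounds the $L^2$ length of the flow, and an energy estimate for the derivatives of $u$ finishes the proof.

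\begin{remark}
No result of \cite{Po22} is used. Apart from elementary calculus and Riemannian geometry, we need only the two classical facts stated in Section~\ref{sec:Setting}, and the earlier proofs depend on both. We also dispense with three other parts of \cite{Po22}: short time existence and uniqueness for \eqref{eq:Flow}, the evolution equations for the derivatives of the curvature, and the compactness argument for the isometries. Only one of the $I_n$ is ever applied to the flow.
\end{remark}

\begin{remark}
Several ideas are borrowed. Writing the flow as a graph, and trapping it by bounding its length, come from \cite{Si83,CFS09}. The last step in the proof of Proposition~\ref{prop:Loja} has the same form as in Simon's proof; what changes is the finite dimensional family and the reason why it approximates $u$. The Cauchy problem for the stationary equation was used by Zelenyak \cite{Ze68} to study the convergence of scalar second order parabolic equations in one space variable. Replacing a space of curves by a finite dimensional family built from extremals goes back to Morse, see \cite[\S16]{Mi63}. The first variation formula is classical (see \cite{LS84} for $p=2$), and the Appendix is the standard energy method. What we believe to be new is the proof of the gradient inequality by shooting.
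\end{remark}

\medskip
\subsection*{Organization}
In Section~\ref{sec:Circle} we prove the gradient inequality for analytic integrals on the circle. In Section~\ref{sec:Manifolds} we write the energy and the flow in terms of graphs over a critical point. Section~\ref{sec:Convergence} contains the proof of Theorem~\ref{thm:Main}, and Appendix~\ref{app:Parabolic} the parabolic estimate used there.

\section{Analytic functionals on the circle:\\ a \L ojasiewicz--Simon inequality by shooting}\label{sec:Circle}

\subsection{Setting and classical tools}\label{sec:Setting}

Analytic always means real analytic. We shall use the following two facts.
\begin{enumerate}[label=(\Alph*)]
\item\label{it:Loja} If $f$ is analytic near $0\in\R^N$, there are $C>0$ and $\te\in(0,\frac12]$ such that
\[
|f(\xi)-f(0)|^{1-\te}\le C|\grad f(\xi)|
\]
for all $\xi$ near $0$ (\cite{Lo63}; see \cite[Proposition 6.8]{BM88} for a proof).
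\item\label{it:ODE} If $X$ is analytic, the maximal solution of $Y'=X(x,Y)$, $Y(0)=\xi$, is defined on an open set of pairs $(x,\xi)$ and is analytic there \cite[Chapter 1]{CL55}.
\end{enumerate}

Let $\T=\R/\ell\Z$. For a smooth function $v:[0,\ell]\to\R^d$, in particular for a function on $\T$, we set
\[
J^jv=(v,v',\dots,v^{(j)}),\qquad \|v\|_{C^j}=\max|J^jv|,\qquad \|v\|_{H^j}=\|J^jv\|_{L^2}.
\]
Let $F(x,z_0,z_1,z_2)$ be analytic on a neighborhood of $\T\times\{0\}$ in $\T\times(\R^d)^3$. For $v$ small in $C^2$ define
\[
E(v)=\int_0^\ell F(x,J^2v)\,dx,\qquad \cM(v)=F_{z_0}-(F_{z_1})'+(F_{z_2})'',
\]
where the partial derivatives of $F$ are evaluated at $(x,J^2v(x))$. By the chain rule
\begin{equation}\label{eq:EL}
\cM(v)=A(x,J^2v)\,v^{(4)}+b(x,J^3v),\qquad A\coloneqq F_{z_2z_2},
\end{equation}
with $A$ and $b$ analytic. Call $v$ \emph{closed} if $J^3v(0)=J^3v(\ell)$. If $v$ and $\vp$ are closed, then
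\begin{equation}\label{eq:FirstVarE}
\frac{d}{d\ep}\bigg|_{0}E(v+\ep\vp)=\int_0^\ell\cM(v)\cdot\vp\,dx ,
\end{equation}
because the boundary terms of the integration by parts involve only $J^3v$ and $J^1\vp$, and so they cancel.

\subsection{The gradient inequality}

\begin{prop}\label{prop:Loja}
Assume that $\cM(0)=0$ and that $A(x,0)$ is invertible for every $x$. Then there are $C,\rho>0$ and $\te\in(0,\frac12]$ such that
\[
|E(u)-E(0)|^{1-\te}\le C\|\cM(u)\|_{L^1}
\]
for every smooth $u:\T\to\R^d$ with $\|u\|_{C^4}\le\rho$.
\end{prop}

\begin{proof}
\emph{Step 1: a finite dimensional family.} Near $0$ the equation $\cM(w)=0$ is the analytic equation $w^{(4)}=-(A^{-1}b)(x,J^3w)$, and $w=0$ solves it. By \ref{it:ODE}, for small $\xi\in\R^{4d}$ it has a solution $w_\xi$ on $[0,\ell]$ with $J^3w_\xi(0)=\xi$, which is analytic in $(x,\xi)$. This solution need not be closed; its defect is
\[
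\eta(\xi)\coloneqq J^3w_\xi(\ell)-\xi .
\]
For $\eta\in\R^{4d}$ let $Q_\eta$ be the $\R^d$-valued polynomial of degree at most $7$ with $J^3Q_\eta(0)=0$ and $J^3Q_\eta(\ell)=\eta$. It depends linearly on $\eta$. Set
\[
v_\xi\coloneqq w_\xi-Q_{\eta(\xi)},\qquad f(\xi)\coloneqq E(v_\xi).
\]
Then $v_\xi$ is closed, and hence so are its derivatives $\pa_{\xi_i}v_\xi$. Moreover $v_0=0$, and $v_\xi(x)$ is analytic in $(x,\xi)$ near the compact set $[0,\ell]\times\{0\}$. Therefore $f$ is analytic near $0$, with $f(0)=E(0)$. Let $\te$ be the exponent that \ref{it:Loja} gives for $f$.

\emph{Step 2: approximation.} Given $u$, put $\xi=J^3u(0)$ and $\mu=\|\cM(u)\|_{L^1}$. We take $\rho$ so small that $\mu\le1$, that \ref{it:Loja} applies at $\xi$, and that the jets of $u,w_\xi,v_\xi$ lie in a fixed ball on which $F$, $A^{-1}$ and $b$ have bounded derivatives. By \eqref{eq:EL},
\[
u^{(4)}=-(A^{-1}b)(x,J^3u)+A^{-1}\cM(u).
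\]
So $Y=J^3u-J^3w_\xi$ satisfies $Y(0)=0$ and $|Y'|\le C|Y|+C|\cM(u)|$. Gronwall's lemma gives $|Y|\le C\mu$ on $[0,\ell]$. Since $u$ is periodic, $\eta(\xi)=-Y(\ell)$, and hence $\|v_\xi-w_\xi\|_{C^4}\le C|\eta(\xi)|\le C\mu$. Recalling that $\cM(w_\xi)=0$, we obtain
\begin{equation}\label{eq:Approx}
\|u-v_\xi\|_{C^3}\le C\mu,\qquad \|\cM(v_\xi)\|_{C^0}\le C\mu .
\end{equation}

\emph{Step 3: conclusion.} By \eqref{eq:FirstVarE}, \eqref{eq:Approx} and Taylor's formula for $F$,
\begin{align*}
|\pa_{\xi_i}f(\xi)|&=\bigg|\int_0^\ell\cM(v_\xi)\cdot\pa_{\xi_i}v_\xi\,dx\bigg|\le C\mu,\\
|f(\xi)-E(u)|&\le\bigg|\int_0^\ell\cM(u)\cdot(v_\xi-u)\,dx\bigg|+C\|v_\xi-u\|_{C^2}^2\le C\mu^2 .
\end{align*}
Since $\mu\le1$ and $2(1-\te)\ge1$, it follows from \ref{it:Loja} that
\[
|E(u)-E(0)|^{1-\te}\le|f(\xi)-f(0)|^{1-\te}+C\mu^{2(1-\te)}\le C\mu .\qedhere
\]
\end{proof}

\section{Elastic flows into manifolds:\\ first variation and normal graphs}\label{sec:Manifolds}

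\subsection{First variation}

\begin{lemma}\label{lem:FirstVar}
Let $c$ be a smooth closed immersed curve whose field $W$ is of class $C^2$, and let $c_\ep$ be a smooth variation of $c$ with variation field $X$. Then
\[
\frac{d}{d\ep}\bigg|_{0}\sE(c_\ep)=\int\scal{V(c),X}\,ds .
\]
In particular, $c$ is critical if and only if $V(c)=0$, and $\sE$ is non-increasing along smooth solutions of \eqref{eq:Flow}.
\end{lemma}

\begin{proof}
The field $V(c)$ is normal, and reparametrizing $c_\ep$ removes the tangential part of $X$ without changing the energy. So we may assume that $X$ is normal. Then $\scal{D_sX,\tau}=-\scal{k,X}$, and at $\ep=0$ we find in turn
\begin{gather*}
\pa_\ep\,ds=-\scal{k,X}\,ds,\qquad D_\ep\tau=D_sX+\scal{k,X}\tau=\na X,\\
D_\ep k=D_s\na X+\scal{k,X}k+R(X,\tau)\tau .
\end{gather*}
The function $k\mapsto\frac1p|k|^p$ is of class $C^1$ with gradient $W$. Hence
\[
\frac{d}{d\ep}\bigg|_{0}\sE(c_\ep)=\int\scal{W,\na^2X+R(X,\tau)\tau}+\Big(|k|^p-1-\frac1p|k|^p\Big)\scal{k,X}\,ds .
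\]
Now integrate by parts twice and use $\scal{W,R(X,\tau)\tau}=\scal{X,R(W,\tau)\tau}$.
\end{proof}

\subsection{Critical points}

In the rest of this section $(M,g)$ is as in Theorem~\ref{thm:Main}, and $\ga_\infty:\T\to M$ is a smooth critical point parametrized by arclength. If $p>2$, its curvature vanishes nowhere. We also assume that its normal bundle is orientable; the general case is reduced to this one in Section~\ref{sec:Convergence}.

\begin{lemma}\label{lem:Analytic}
The curve $\ga_\infty$ is analytic, and it has an analytic orthonormal normal frame $\nu_1,\dots,\nu_d$ defined on $\T$.
\end{lemma}

\begin{proof}
Put $Z=\na W$ and note that $k=|W|^{p'-2}W$. Since $V(\ga_\infty)=0$, the quadruple $(\ga_\infty,\tau,W,Z)$ solves
\begin{gather*}
\ga_\infty'=\tau,\qquad D_s\tau=k,\qquad D_sW=Z-\scal{W,k}\tau,\\
D_sZ=k-\frac1{p'}|k|^pk-R(W,\tau)\tau-\scal{Z,k}\tau .
\end{gather*}
In a chart this is a first order system. It is analytic if $p=2$, and analytic on $\{W\ne0\}$ if $p>2$. So $\ga_\infty$ is analytic by \ref{it:ODE}.

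Let $e=(e_1,\dots,e_d)$ be an orthonormal normal frame over $\R$ with $\na e_a=0$. It solves $D_se_a=-\scal{e_a,k}\tau$, so it is analytic too. We have $e(x+\ell)=e(x)O$ for a constant orthogonal matrix $O$, and $\det O=1$ by orientability. Write $O=\exp(\ell S)$ with $S$ skew-symmetric. Then $\nu(x)=e(x)\exp(-xS)$ is $\ell$-periodic.
\end{proof}

\subsection{Normal graphs}

Define
\[
\Phi:\T\times\R^d\to M,\qquad\Phi(x,z)=\exp_{\ga_\infty(x)}\Big(\sum_{a}z^a\nu_a(x)\Big).
\]
This map is analytic by Lemma~\ref{lem:Analytic} and by \ref{it:ODE}, applied to the geodesic equation. Its differential at $(x,0)$ sends the standard basis to $\tau,\nu_1,\dots,\nu_d$. We fix $r>0$ such that $\Phi$ is a local diffeomorphism near $\T\times\overline{B_r}$. It need not be injective. The \emph{graph} of $u:\T\to B_r$ is the immersed curve
\[
\Ga_u(x)\coloneqq\Phi(x,u(x)).
\]

\begin{lemma}\label{lem:Graph}
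There are an integrand $F$ as in Section~\ref{sec:Circle} and a smooth symmetric matrix $G(x,z_0,z_1)$ such that the following hold for smooth functions $u$ that are small in $C^2$.
\begin{enumerate}[label=\textup{(\roman*)}]
\item $\sE(\Ga_u)=E(u)$, and $\Ga_u$ is critical if and only if $\cM(u)=0$. In particular $\cM(0)=0$.
\item $A(x,0)$ is positive definite and $G(x,0)=\Id$.
\item If $c(t,y)=\Ga_{u(t)}(\al(t,y))$ solves \eqref{eq:Flow}, where $u,\al$ are smooth and each $\al(t,\cdot)$ is a diffeomorphism of $\T$, then
\begin{equation}\label{eq:GraphFlow}
G(x,J^1u)\,\pa_tu=-\cM(u).
\end{equation}
\end{enumerate}
\end{lemma}

\begin{proof}
The velocity $\Ga_u'$ and the curvature $k=|\Ga_u'|^{-2}(D_x\Ga_u')^\perp$ are analytic functions of $(x,J^2u)$. Near $J^2u=0$ the first does not vanish, and neither does the second if $p>2$. So
\[
F(x,J^2u)\coloneqq\Big(1+\frac1p|k|^p\Big)|\Ga_u'|
\]
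is analytic, and $\sE(\Ga_u)=E(u)$. Write $\Phi_a=\pa_{z^a}\Phi(x,u(x))$. The variation $\Ga_{u+\ep\vp}$ has field $\sum_a\vp^a\Phi_a$, so comparing \eqref{eq:FirstVarE} with Lemma~\ref{lem:FirstVar} yields
\begin{equation}\label{eq:MV}
\cM(u)_a=|\Ga_u'|\,\scal{V(\Ga_u),\Phi_a}.
\end{equation}
As $V(\Ga_u)$ is normal and $\Ga_u',\Phi_1,\dots,\Phi_d$ form a basis, (i) follows.

At a point where $u=u'=0$ we have $\Ga_u'=\ga_\infty'$ and $D_x\Ga_u'=\sum_a(\kappa^a+(u^a)'')\nu_a$, where $\kappa(x)\in\R^d$ lists the components of the curvature of $\ga_\infty$. Thus $F(x,0,0,z_2)=1+\frac1p|\kappa+z_2|^p$. So $A(x,0)=\Id$ if $p=2$, while for $p>2$
\[
A(x,0)=|\kappa|^{p-2}\,\Id+(p-2)|\kappa|^{p-4}\,\kappa\otimes\kappa>0 .
\]
Define $G_{ab}=|\Ga_u'|\scal{\Phi_a^\perp,\Phi_b^\perp}$. This is a smooth function of $(x,J^1u)$, equal to $\de_{ab}$ when $J^1u=0$, so (ii) holds.

In (iii), the term of $\pa_tc$ that contains $\pa_t\al$ is tangential. Taking normal parts in \eqref{eq:Flow} gives $\sum_b\pa_tu^b\,\Phi_b^\perp=-V(\Ga_u)$. Inserting this in \eqref{eq:MV} gives \eqref{eq:GraphFlow}.
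\end{proof}

The next lemma says that curves near $\ga_\infty$ are graphs, and that a moving curve remains a graph as long as $u$ is small.

\begin{lemma}\label{lem:Lift}
Below, $u_n,u_0,u$ are smooth, and $\al_n,\al_0,\al(t,\cdot)$ are smooth diffeomorphisms of $\T$.
\begin{enumerate}[label=\textup{(\roman*)}]
\item If smooth curves $c_n$ converge to $\ga_\infty$ in $C^9$, then for large $n$ we can write $c_n=\Ga_{u_n}\circ\al_n$, with $u_n\to0$ in $C^9$.
\item Let $c:[0,+\infty)\times\T\to M$ be a smooth family of immersions with $c(0,\cdot)=\Ga_{u_0}\circ\al_0$ and $\|u_0\|_{C^1}<r$. Then there are $T\in(0,+\infty]$ and smooth maps $u,\al$ on $[0,T)\times\T$ with $u(0)=u_0$ and $c(t,y)=\Ga_{u(t)}(\al(t,y))$, such that either $T=+\infty$ or $\sup_{t<T}\|u(t)\|_{C^1}\ge r$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) By compactness, $\Phi$ is invertible on balls of a fixed radius around the points $(y,0)$. For large $n$ let $(\al_n(y),\be_n(y))$ be the preimage of $c_n(y)$ in the ball around $(y,0)$. Locally this is $c_n$ composed with a fixed local inverse of $\Phi$, so it is smooth and tends to $(y,0)$ in $C^9$. Hence $\al_n$ is eventually a diffeomorphism, and we take $u_n=\be_n\circ\al_n^{-1}$.

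(ii) Lifts through a local diffeomorphism are determined by their initial values and exist for a short time. So there is a maximal $T>0$ such that $c=\Phi(\al,\be)$ on $[0,T)\times\T$, for a smooth map $(\al,\be)$ into $\T\times B_r$ that starts at $(\al_0,u_0\circ\al_0)$ and has $\pa_y\al\ne0$. Each $\al(t,\cdot)$ is a local diffeomorphism homotopic to $\al_0$, hence a diffeomorphism. Set $u(t)=\be(t,\cdot)\circ\al(t,\cdot)^{-1}$.

Suppose that $T<+\infty$ and $\sup_{t<T}\|u(t)\|_{C^1}<r$. Since $(d\Phi)^{-1}$ is bounded on $\T\times\overline{B_r}$, the map $(\al,\be)$ is Lipschitz. It therefore extends continuously to $t=T$, with $|\be|<r$. Composing $c$ with local inverses of $\Phi$ extends it smoothly a little beyond $T$. For $t<T$ we have $|\pa_yc|=|\Ga_u'(\al)|\,|\pa_y\al|\le C|\pa_y\al|$. As $c(T,\cdot)$ is an immersion, $\pa_y\al\neq0$ at time $T$ and slightly later. This contradicts the maximality of $T$.
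\end{proof}

\section{Convergence of $p$-elastic flows into manifolds}\label{sec:Convergence}

We keep the notation of Section~\ref{sec:Manifolds}. By Lemma~\ref{lem:Graph}, Proposition~\ref{prop:Loja} applies to $E$. We fix $\rho\in(0,r)$ and $\lambda>0$ so small that both results hold for $\|u\|_{C^4}\le\rho$ and that, for jets of norm at most $\rho$,
\begin{equation}\label{eq:Elliptic}
\tfrac12\Id\le G\le2\,\Id,\qquad (G^{-1}A\zeta)\cdot\zeta\ge\lambda|\zeta|^2\quad\text{for all }\zeta\in\R^d .
\end{equation}
This is possible by Lemma~\ref{lem:Graph}(ii). Using the embedding $H^{j+1}(\T)\subset C^j(\T)$, we then fix $\de\in(0,1)$ such that $\|u\|_{H^8}\le\de$ implies $\|u\|_{C^4}\le\rho$. We also recall that H\"older's inequality for Fourier coefficients gives
\begin{equation}\label{eq:Interpolation}
\|u\|_{H^i}\le C\|u\|_{L^2}^{1-i/m}\|u\|_{H^m}^{i/m},\qquad 0\le i\le m .
\end{equation}

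The following estimate is proved in Appendix~\ref{app:Parabolic}.

\begin{prop}\label{prop:Parabolic}
Let $u$ be a smooth solution of \eqref{eq:GraphFlow} on $[0,T)\times\T$, where $T\le+\infty$, and assume that $\|u(t)\|_{H^8}\le\de$ for all $t$. Then $\sup_{t<T}\|u(t)\|_{H^m}\le C_m$ for every $m\ge9$. The constant $C_m$ does not depend on $T$, and it depends on $u$ only through an upper bound for $\|u(0)\|_{H^m}$.
\end{prop}

\begin{proof}[Proof of Theorem~\ref{thm:Main}]
\emph{Step 1: reductions.} If the normal bundle of $\ga_\infty$ is not orientable, we run through every curve twice. The normal bundle becomes orientable. The hypotheses are preserved, because $V$ is a local expression and the $\phi_n$ lift to the double cover. The conclusion for the doubled curves implies the one for the original curves, because a constant speed parametrization of a doubled curve is itself doubled. After a fixed reparametrization of $\ga_\infty$, we are thus in the setting of Section~\ref{sec:Manifolds}.

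The energy is non-increasing along the flow and invariant under isometries, so $\sE(\ga(t,\cdot))$ decreases to $\sE(\ga_\infty)=E(0)$. Let $\ep\in(0,\de)$, to be chosen. By Lemma~\ref{lem:Lift}(i) there is $n$ such that the solution
\[
c(t,y)\coloneqq I_n\circ\ga(t_n+t,\phi_n(y))
\]
of \eqref{eq:Flow} starts at a reparametrization of a graph $\Ga_{u_0}$ with $\|u_0\|_{H^9}\le\ep$. Take $u$ and $T$ from Lemma~\ref{lem:Lift}(ii), and let $T_*\in(0,T]$ be maximal such that $\|u(t)\|_{H^8}\le\de$ on $[0,T_*)$. On this interval $u$ solves \eqref{eq:GraphFlow}, and
\[
h(t)\coloneqq E(u(t))-E(0)\ge0 .
\]
The constants $C$ below do not depend on $\ep$, $n$ or $T_*$.

\emph{Step 2: the length of the flow.} By \eqref{eq:FirstVarE}, \eqref{eq:GraphFlow}, \eqref{eq:Elliptic} and Proposition~\ref{prop:Loja},
\begin{equation}\label{eq:Dissipation}
-h'=\int_\T G\,\pa_tu\cdot\pa_tu\,dx\ge\tfrac12\|\pa_tu\|_{L^2}^2,\qquad h^{1-\te}\le C\|\cM(u)\|_{L^1}\le C\|\pa_tu\|_{L^2}.
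\end{equation}
Hence $\|\pa_tu\|_{L^2}\le-C(h^\te)'$ as long as $h>0$. If $h$ reaches $0$, then it stays there, and $\pa_tu=0$ from that time on. In either case
\begin{equation}\label{eq:Length}
\int_t^{T_*}\|\pa_tu\|_{L^2}\,dt'\le Ch(t)^\te\qquad\text{for }t\in[0,T_*).
\end{equation}

\emph{Step 3: the flow is trapped.} We have $h(0)\le C\|u_0\|_{C^2}\le C\ep$, so \eqref{eq:Length} gives $\|u(t)\|_{L^2}\le C\ep^\te$ on $[0,T_*)$. Since $\|u_0\|_{H^9}\le1$, Proposition~\ref{prop:Parabolic} gives $\|u(t)\|_{H^9}\le C$. By \eqref{eq:Interpolation},
\[
\|u(t)\|_{H^8}\le C\|u(t)\|_{L^2}^{1/9}\|u(t)\|_{H^9}^{8/9}\le C\ep^{\te/9}\qquad\text{on }[0,T_*).
\]
We now fix $\ep$ so that the right hand side is at most $\de/2$. By continuity $T_*=T$. Then $\|u(t)\|_{C^1}\le\rho<r$ on $[0,T)$, and Lemma~\ref{lem:Lift}(ii) gives $T=+\infty$.

\emph{Step 4: convergence.} By \eqref{eq:Length}, $u(t)$ has a limit $u_\infty$ in $L^2$ as $t\to+\infty$. By Proposition~\ref{prop:Parabolic}, $u(t)$ is bounded in every $H^m$. So \eqref{eq:Interpolation} shows that $u(t)\to u_\infty$ in every $H^m$, and thus in every $C^m$. The function $\|\cM(u(t))\|_{L^2}\le2\|\pa_tu\|_{L^2}$ is integrable on $[0,+\infty)$ and tends to $\|\cM(u_\infty)\|_{L^2}$. Therefore $\cM(u_\infty)=0$, and $\Ga_{u_\infty}$ is critical.

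The curve $I_n^{-1}\circ\Ga_{u(t)}$ is a reparametrization of $\ga(t_n+t,\cdot)$, and it converges smoothly to the critical point $I_n^{-1}\circ\Ga_{u_\infty}$. As the limit is an immersion, the arclength functions and their inverses converge smoothly. Hence so do the constant speed reparametrizations based at $x=0$.
\end{proof}

\begin{remark}
The usual computation also gives a polynomial rate, as anticipated in \cite{Po22}. We may decrease $\te$ so that $\te<\frac12$. By \eqref{eq:Dissipation} we have $h^{2-2\te}\le-Ch'$, and so $h(t)\le Ct^{-1/(1-2\te)}$. Then \eqref{eq:Length} gives $\|u(t)-u_\infty\|_{L^2}\le Ct^{-\te/(1-2\te)}$. Interpolating with the bound in $H^{2m}$, we get $\|u(t)-u_\infty\|_{H^m}\le C_m\,t^{-\te/(2-4\te)}$ for every $m$.
\end{remark}

\appendix

\section{Proof of Proposition~\ref{prop:Parabolic}}\label{app:Parabolic}

We argue by induction on $m\ge9$. We may assume that $\|u(t)\|_{H^{m-1}}\le C$ for all $t$, which for $m=9$ is the hypothesis. Put $j=m-2\ge7$. Then $u(t)$ is bounded in $C^j$.

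By \eqref{eq:EL} and \eqref{eq:GraphFlow} we have $\pa_tu=P(x,J^4u)$, where $P$ is smooth on $\T\times\{|z|\le\rho\}$ and $P_{z_4}=-G^{-1}A$. Differentiating $j$ times in $x$ gives
\[
\pa_x^j\pa_tu=-G^{-1}A\,u^{(j+4)}+\Omega ,
\]
where, by the chain rule, $\Omega$ is a finite sum of terms
\[
\Psi(x,J^4u)\big[u^{(4+i_1)},\dots,u^{(4+i_q)}\big],\qquad q\ge0,\quad 1\le i_1,\dots,i_q\le j-1,\quad i_1+\dots+i_q\le j .
\]
Here $\Psi$ is a $q$-linear map that depends smoothly on $(x,J^4u)$, so it is bounded. A factor $u^{(4+i)}$ with $i\le j-4$ is bounded as well. Since $2(j-3)>j$, each term has at most one other factor, and the order of that factor is at most $j+3=m+1$. Therefore
\[
\|\Omega\|_{L^2}\le C\big(1+\|u\|_{H^{m+1}}\big).
\]
Let $N=\|u^{(m+2)}\|_{L^2}$. Since $\|u\|_{L^2}\le\de$, we have $\|u\|_{H^{m+2}}\le C(1+N)$, and \eqref{eq:Interpolation} gives $\|u\|_{H^{m+1}}\le C(1+N)^{\sigma}$ with $\sigma=\frac{m+1}{m+2}<1$. Integrating by parts twice and using \eqref{eq:Elliptic}, we find
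\[
\frac12\frac{d}{dt}\|u^{(m)}\|_{L^2}^2=\int_\T u^{(m+2)}\cdot\pa_x^{j}\pa_tu\,dx\le-\lambda N^2+C(1+N)^{1+\sigma}.
\]
Also $\|u^{(m)}\|_{L^2}^2\le C(1+N)^{2\sigma}$. Both exponents $1+\sigma$ and $2\sigma$ are less than $2$, so
\[
\frac{d}{dt}\|u^{(m)}\|_{L^2}^2+\|u^{(m)}\|_{L^2}^2\le C .
\]
Hence $\|u^{(m)}(t)\|_{L^2}^2\le\|u^{(m)}(0)\|_{L^2}^2+C$ for all $t<T$, which completes the induction.\qed

\end{document}
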